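\documentclass[10pt,conference,a4paper]{IEEEtran}
\usepackage{times,amsmath,amssymb}

\providecommand*{\ud}{\mathrm{d}}
\providecommand*{\ue}{\mathrm{e}}
\providecommand*{\ui}{\mathrm{i}}
\providecommand*{\mean}[1]{\left\langle{#1}\right\rangle}
\providecommand*{\Out}{\mathcal{N}}
\providecommand*{\En}{\mathcal{E}}
\providecommand*{\hyp}{{}_2F_1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\He}{He}

\title{Exact Transmission Statistics for Random Matrices
with a Pair of Connecting States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wireless link designed for free space has to keep working inside a
reverberating enclosure. A minimal model of this situation couples two
antenna states to each other within a real symmetric Gaussian random
matrix of size $N$. Its transmission distribution has so far been
calculated perturbatively. Here we derive it exactly, for every
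$N\ge4$, every energy and all coupling strengths. We prove that the
Poisson kernel approximates it with a relative error $O(1/N)$,
uniformly in the transmission and the couplings, and we evaluate this
limit at the band center. For a matched link the outage probability
reduces to one complete elliptic integral. Absorption is included for
strong links at finite $N$ and for matched links at large $N$. The
outage probability of a lossless link falls only as the inverse of the
coupling strength, whereas perturbation theory predicts a Gaussian
decrease.
\end{abstract}

\section{Introduction}

Short-range wireless links, such as those proposed between chips,
operate inside housings that reflect most of the radiated field. The
receiver sees the intended signal together with a background that the
designer cannot control. The reliability of the link is then set by
the rare configurations in which this background suppresses the
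transmission. To estimate it one needs the whole distribution of the
transmission, including its tail.

Richter, Mortessagne, Legrand and Kuhl~\cite{ric17} proposed a model
for this problem within Random Matrix Theory (RMT). Each antenna feeds
one state of a random Hamiltonian, and an enhanced matrix element
connects the two states. Their main result is a first-order
approximation to the transmission distribution for strong couplings.
It retains three of the random matrix elements.

In this paper we solve the same model with all matrix elements
retained. The exact distribution is given by Eqs.~\eqref{eq:PT},
\eqref{eq:Phi} and~\eqref{eq:main}. From it we obtain a uniform error
bound for large environments, Eq.~\eqref{eq:uniform}, and explicit
formulas for the distribution, the mean and the optimal link,
Eqs.~\eqref{eq:Pinf}--\eqref{eq:opt}. Losses are treated in
Eqs.~\eqref{eq:tail} and~\eqref{eq:lossy}. Finally we compare with the
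perturbative formula. All results are analytical.

\section{Theoretical Model}

An open system with Hamiltonian $H_\mathrm{system}$ and channel
couplings $W$ has the scattering matrix~\cite{ver85,fyo26}
\begin{align}
S=1-\ui W^T\frac{1}{E-H_\mathrm{system}+\frac{\ui}{2}WW^T}W .
\end{align}
We study the transmission $T=|S_{12}|^2$, its density $P(T)$, and the
outage probability $\Out(t)=\mathrm{Prob}(T\le t)$. The environment is
drawn from the Gaussian Orthogonal Ensemble (GOE).

The exact GOE transmission distributions known to us all refer to
$N\to\infty$. Supersymmetry gives the distribution of $S_{12}$ when
$\mean{S}$ is diagonal~\cite{kum13}, which excludes a direct link.
Closest to our problem is a link mediated by a single level, which has
been solved at arbitrary absorption, including the transmission
phase~\cite{sav17,sav18}. There the environment enters through one
scalar Green function. With a pair of states it enters through a
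$2\times2$ matrix with dependent entries, so those results do not
apply. A doublet in a centrosymmetric network has been described by
means of its random level shifts~\cite{wal17}.

A second line of work starts from the Poisson kernel~\cite{mel85},
which is equivalent to a matrix Cauchy law for a block of the
resolvent. This law is exact for Lorentzian Hamiltonians and is carried
over to the GOE by universality~\cite{bro95}. It has been proved for
unitary ensembles~\cite{fyo13} and partly verified for the GOE with two
channels~\cite{fyo15}. The kernel gives $P(T)$ as a multiple integral,
which was studied for direct reflection in~\cite{bro94}. With direct
transmission the integral has been evaluated for broken time-reversal
symmetry~\cite{mel99}. For preserved symmetry no analytical expression
was found in~\cite{bul06}, even for equivalent channels without mean
reflection.

The Poisson kernel itself is thus not new. To our knowledge, its
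finite-$N$ counterpart for the GOE, the error bound, and the
transmission formulas below are.

\section{Model Hamiltonian}

The model of~\cite{ric17} is
\begin{align}
W^T&=\sqrt{2\kappa N/\pi}\;\begin{pmatrix}1_2&0\end{pmatrix},\\
H_\mathrm{system}&=\frac{\sqrt N}{\pi}
\left[(\lambda\sigma_x\oplus0)+H\right].
\end{align}
Here $\kappa>0$ is the antenna coupling, $\lambda\ge0$ is the strength
of the link, and $\sigma_x,\sigma_z$ denote Pauli matrices. The real
symmetric $N\times N$ matrix $H$ has a density proportional to
$\exp(-\tr H^2/4)$. From now on energies are measured in units of
$\sqrt N/\pi$, and
\begin{align}
k=\kappa\sqrt N,\qquad \mu=\lambda/\sqrt N,\qquad n=N-2 .
\end{align}
Uniform absorption replaces $H$ by $H-\ui\eta$.

Let $A$ be the upper $2\times2$ block of $H$, let $H'$ be the lower
$n\times n$ block, and let $V$ be the $n\times2$ block between them.
These three matrices are independent. Block inversion gives
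\begin{align}
S&=\frac{X+\ui k}{X-\ui k},\qquad X=Z+\lambda\sigma_x,
\label{eq:SX}\\
Z&=A-E-\ui\eta-V^T\frac{1}{H'-E-\ui\eta}V .
\label{eq:Z}
\end{align}
The matrix $Z$ does not depend on $\kappa$ or $\lambda$. Until
Sec.~\ref{sec:abs} we set $\eta=0$. Then $Z$ is real, and we write
$p_N(Z)$ for its density with respect to
$\ud Z=\ud Z_{11}\ud Z_{22}\ud Z_{12}$.

A symmetric unitary matrix has the form
$S=\ue^{\ui\varphi}(m_0+\ui m_1\sigma_z+\ui m_2\sigma_x)$ with a real
unit vector $m$. Since $(\varphi,m)$ and $(\varphi+\pi,-m)$ give the
same $S$, we take $0\le\varphi,\psi<2\pi$ and
\begin{align}
m=\left(\sqrt{1-T}\cos\psi,\ \sqrt{1-T}\sin\psi,\ \sqrt T\right).
\end{align}
Inverting Eq.~\eqref{eq:SX} yields
\begin{align}
X=k\,\frac{\sin\varphi-m_1\sigma_z-m_2\sigma_x}{m_0-\cos\varphi}.
\label{eq:X}
\end{align}
For the Jacobian write $X=x+r(\sigma_z\cos\chi+\sigma_x\sin\chi)$, so
that $\ud X=2|r|\,\ud x\,\ud r\,\ud\chi$. With $m_0=\cos\vartheta$ we
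have $|r|=k\sin\vartheta/|m_0-\cos\varphi|$ and
$|\partial(x,r)/\partial(\varphi,\vartheta)|=k^2/(m_0-\cos\varphi)^2$.
Hence $\ud X=2k^3|m_0-\cos\varphi|^{-3}\ud\varphi\,\ud m$, where
$\ud m=\ud\psi\,\ud T/(2\sqrt T)$ is the area element. This gives
\begin{align}
P(T)=\frac{k^3}{\sqrt T}\int_0^{2\pi}\!\!\ud\varphi
\int_0^{2\pi}\!\!\ud\psi\,
\frac{p_N(X-\lambda\sigma_x)}{|m_0-\cos\varphi|^3},
\label{eq:PT}
\end{align}
and it remains to find $p_N$.

\section{Non-Perturbative Theory}

Let $N\ge4$ and $K=H'-E$. Averaging over $A$ first,
\begin{align}
p_N(Z)=\frac{\mean{\exp\left[-\frac14\tr(Z+E+V^TK^{-1}V)^2\right]}}
{2(2\pi)^{3/2}} .
\end{align}
The density of $V$ is $(2\pi)^{-n}\exp(-\tr V^TV/2)$. We remove the
inverse of $K$ by substituting $V=KU$, with $\ud V=(\det K)^2\ud U$. As
in Kac--Rice calculations~\cite{fyo04}, the price is an averaged
determinant. For two antennas it appears squared, so its average is a
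polynomial.

Put $R=(U^TU)^{1/2}$. The law of $K$ is orthogonally invariant, so we
may take the first two rows of $U$ to be $R$ and the others to be zero.
Integrating over the orientation of $U$ gives the Wishart
measure~\cite{for10},
\begin{align}
\frac{\ud U}{(2\pi)^n}\ \to\
\frac{(\det R)^{n-3}}{4\pi\,(n-2)!}\,\ud(R^2).
\label{eq:wishart}
\end{align}
Let $h$ be the upper $2\times2$ block of $K$ and $h_\perp$ the block
below it. Define $J=(1+R^2)^{1/2}$ and $Y=J^{-1}RZRJ^{-1}$. We collect
the exponents above and the Gaussian weights of $h$ and $h_\perp$, and
complete the square:
\begin{align}
&\tfrac14\tr(Z+E+RhR)^2+\tfrac12\tr R^2(h^2+h_\perp^Th_\perp)
\nonumber\\
&\qquad+\tfrac14\tr(h+E)^2+\tfrac12\tr h_\perp^Th_\perp
\nonumber\\
&=\tfrac14\tr(JhJ+Y+E)^2+\tfrac12\tr Jh_\perp^Th_\perp J
\nonumber\\
&\qquad+\tfrac14\tr(Z+E)^2-\tfrac14\tr(Y+E)^2+\tfrac12E^2 .
\label{eq:square}
\end{align}
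Thus $\tilde K=(J\oplus1)K(J\oplus1)$ carries the Gaussian weight of
$H'-E-(Y\oplus0)$. Moreover $\ud K=(\det J)^{-n-1}\ud\tilde K$ and
$\det K=(\det J)^{-2}\det\tilde K$. The integral over $K$ therefore
gives $(\det J)^{-n-5}\,\Phi(Y)$, where
\begin{align}
\Phi(Y)=\mean{{\det}^2\left[H'-E-(Y\oplus0)\right]}.
\end{align}

To evaluate $\Phi$ we use the duality for characteristic
polynomials~\cite{bre01}. For a real symmetric matrix $d$ with
eigenvalues $d_j$ it states that
\begin{align}
\mean{{\det}^2(H'-d)}=\Big\langle\prod_{j=1}^n
\Big[(d_j+\ui\xi_0)^2+\sum_{l=1}^5\xi_l^2\Big]\Big\rangle,
\label{eq:dual}
\end{align}
where the $\xi_l$ are independent centered Gaussians of variance $1/2$.
To see this, represent the determinants by Grassmann vectors
$\psi_1,\psi_2$. The average over $H'$ produces the exponent
$-\frac12\sum_{ab}(\bar\psi_a\psi_b)(\bar\psi_b\psi_a)
-(\bar\psi_1\bar\psi_2)(\psi_1\psi_2)$. Its first term is decoupled by
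a Hermitian $2\times2$ matrix with Pauli components
$\xi_0,\dots,\xi_3$, and its second term by $\xi_4+\ui\xi_5$. Each
index $j$ then contributes one factor of Eq.~\eqref{eq:dual}.

With $a=E+\ui\xi_0$ and $q=a^2+\xi_1^2+\dots+\xi_5^2$ we get
\begin{align}
\Phi(Y)=\big\langle&q^n+q^{n-1}(2a\tr Y+\tr Y^2)\nonumber\\
&+q^{n-2}\det Y\,(4a^2+2a\tr Y+\det Y)\big\rangle .
\end{align}
The moments follow from generating functions, as in~\cite{koe08}. Let
$M_j=\He_j(E)^2/j!$, where $\He_j$ are the monic Hermite polynomials
for the weight $\ue^{-E^2/2}$. By Mehler's formula,
\begin{align}
M(x)=\sum_jM_jx^j=\frac{\ue^{E^2x/(1+x)}}{\sqrt{1-x^2}}.
\label{eq:mehler}
\end{align}
The functions $G=M/(1-x)^2$, $Q=M/(1-x^2)$ and $\bar G=M/(1+x)^2$ have
the Taylor coefficients
\begin{align}
G_l&=\sum_{j\le l}(l+1-j)M_j,\quad Q_l=M_l+M_{l-2}+\cdots,\nonumber\\
\bar G_l&=\sum_{j\le l}(-1)^{l-j}(l+1-j)M_j .
\end{align}
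Gaussian integration gives $\mean{\ue^{xq}}=G$ and
\begin{align}
\mean{2a\,\ue^{xq}}&=\frac{2EG}{1+x}=E(G+Q),\nonumber\\
\mean{4a^2\ue^{xq}}&=\frac{4E^2G}{(1+x)^2}-\frac{2G}{1+x}\nonumber\\
&=E^2(G+2Q+\bar G)-(G+Q).
\end{align}
Comparing coefficients, we find
\begin{align}
\frac{\Phi(Y)}{(n-2)!}={}&n(n-1)G_n+(n-1)G_{n-1}\tr Y^2\nonumber\\
&+(n-1)(G_{n-1}+Q_{n-1})E\tr Y\nonumber\\
&+(G_{n-2}+Q_{n-2})(E\tr Y-1)\det Y\nonumber\\
&+(G_{n-2}+2Q_{n-2}+\bar G_{n-2})E^2\det Y\nonumber\\
&+G_{n-2}(\det Y)^2 .
\label{eq:Phi}
\end{align}

The last step is the substitution $B=J^{-2}$, for which
$\ud(R^2)=(\det B)^{-3}\ud B$. The matrix $Y$ has the same eigenvalues
as $Z(1-B)$. Combining Eqs.~\eqref{eq:wishart} and~\eqref{eq:square},
we arrive at the central result
\begin{align}
p_N(Z)={}&\frac{\ue^{-E^2/2}}{4(2\pi)^{5/2}(N-4)!}
\int_{0<B<1}\!\ud B\,\det B\nonumber\\
&\times\det(1-B)^{\frac{N-5}{2}}\,\Phi\big(Z(1-B)\big)\nonumber\\
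&\times\ue^{-\frac12\tr(Z^2+EZ)B+\frac14\tr(ZB)^2}.
\label{eq:main}
\end{align}
The integral runs over the three entries of a real symmetric $2\times2$
matrix, whatever the value of $N$. Together with Eqs.~\eqref{eq:PT}
and~\eqref{eq:Phi} it gives $P(T)$ without approximation for all
$N\ge4$, $E$, $\kappa$ and $\lambda$.

\section{Large Environments}

Outages of a good link are rare, so a limit law is useful only if its
relative error is controlled in the tail. We now derive such a bound.
Fix $0<\theta<1$ and put
\begin{align}
Z=\sqrt N\zeta,\qquad E=\sqrt N\En,\qquad |\En|\le2(1-\theta).
\end{align}
This covers the bulk of the spectrum. All error constants in this
section depend on $\theta$ only.

The matrix $\Lambda=1+\En\zeta+\zeta^2$ lies between
$\theta(1+\zeta^2)$ and $2(1+\zeta^2)$. In Eq.~\eqref{eq:main} we
substitute $B=\Lambda^{-1/2}w\Lambda^{-1/2}/N$ and write
$\omega=\tr w$. Then
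\begin{align}
\det B\,\ud B&=N^{-5}(\det\Lambda)^{-5/2}\det w\,\ud w,
\label{eq:dw}\\
\tr(1+\zeta^2)B&\le\frac{\omega}{\theta N},\qquad
\tr(ZB)^2\le\frac{\omega^2}{4\theta^2N},
\label{eq:small}
\end{align}
where the last bound uses $\|\zeta\Lambda^{-1}\|\le1/(2\theta)$.

We begin with $\Phi$. Let $\Sigma_l=M_0+\dots+M_l$. The product
$\Sigma_l\,\ue^{-E^2/2}/\sqrt{2\pi}$ is the level density of the
Gaussian Unitary Ensemble of size $l+1$. It is asymptotic to
$\sqrt{4l-E^2}/(2\pi)$, uniformly in the bulk~\cite{for10}. So
$\Sigma_l/\Sigma_n$ is bounded below for $(1-\theta/2)N\le l\le n$.
Since $G_n=\sum_{l\le n}\Sigma_l$, it follows that $\Sigma_n=O(G_n/N)$.
The same bound then holds for $Q_l$ and $G_n-G_l$ with $l=n-1,n-2$.
Differentiating Eq.~\eqref{eq:mehler} with respect to $E$ gives
$EM/(1+x)=\sum_j\He_j\He_{j+1}x^j/j!$, whence
$|E\bar G_{n-2}|\le\sqrt n\,\Sigma_n$.

As a polynomial in $y=Y/\sqrt N$, the ratio $\Phi/(n!\,G_n)$ therefore
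has the coefficients of $\det(1+\En y+y^2)$ up to errors $O(1/N)$. At
$y=\zeta$ each of its monomials is $O(\det\Lambda)$. Passing to
$y=\zeta(1-B)$ changes $\tr y$ and $\tr y^2$ by at most
$2\tr(1+\zeta^2)B$. It multiplies $\det y$ by a positive number between
$1-\tr B$ and $1$. By Eq.~\eqref{eq:small},
\begin{align}
\Phi\big(Z(1-B)\big)=n!\,G_n\det\Lambda
\left[1+O\Big(\frac{1+\omega}{N}\Big)\right].
\label{eq:Phias}
\end{align}

The rest of the integrand is
$\mathcal W=\ue^{N\Psi_\En}\det(1-B)^{-5/2}$, with
\begin{align}
\Psi_\En={}&\tfrac12\ln\det(1-B)-\tfrac12\tr(\zeta^2+\En\zeta)B
\nonumber\\
&+\tfrac14\tr(\zeta B)^2 .
\end{align}
To bound it we work in the eigenbasis of $B$, with eigenvalues $b_j$.
Using $\tr(\zeta B)^2\le\tr\zeta^2B^2$ and
$(\zeta^2)_{jj}\ge\zeta_{jj}^2$, and maximizing over $\zeta_{jj}$, we
get
\begin{align}
\Psi_{\pm2}&\le\sum_j\left[\frac12\ln(1-b_j)+\frac{b_j}{2-b_j}\right]
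\le0,\nonumber\\
\Psi_0&\le\tfrac12\ln\det(1-B)-\tfrac14\tr\zeta^2B\le0 .
\end{align}
As $\Psi_\En$ is affine in $\En$, this implies
$\Psi_\En\le\theta\Psi_0$. For $\theta N\ge10$ we thus have
$\mathcal W\le\ue^{-\theta\omega/8}$ on the whole domain, and the
region $\omega>\theta N/2$ contributes an exponentially small amount.
For $\omega\le\theta N/2$, Eq.~\eqref{eq:small} gives $\tr B\le1/2$ and
$\ln\mathcal W=-\omega/2+O((\omega+\omega^2)/N)$. In that region
\begin{align}
\big|\mathcal W-\ue^{-\omega/2}\big|
=O\Big(\frac{\omega+\omega^2}{N}\Big)\,\ue^{-\theta\omega/8}.
\label{eq:Was}
\end{align}

Integrating over $w>0$ with Eqs.~\eqref{eq:dw}, \eqref{eq:Phias}
and~\eqref{eq:Was} shows that $p_N$ is a constant times
$(\det\Lambda)^{-3/2}[1+O(1/N)]$. Normalization fixes the constant,
since $\int\det(1+\zeta^2)^{-3/2}\ud\zeta=\pi^2$. We obtain
\begin{align}
p_N(Z)=\frac{(1-\En^2/4)^{3/2}\,[1+O(1/N)]}
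{\pi^2N^{3/2}\det(1+\En\zeta+\zeta^2)^{3/2}}
\label{eq:cauchy}
\end{align}
uniformly over all $Z$. The leading term is the Cauchy law
of~\cite{bro95}. Let $P_\infty$ be the result of inserting that term
into Eq.~\eqref{eq:PT}. Then
\begin{align}
\sup_{\kappa,\,\lambda,\,0<T<1}
\left|\frac{P(T)}{P_\infty(T)}-1\right|=O(1/N).
\label{eq:uniform}
\end{align}
The same relative bound holds for every outage probability, however
small, and the couplings may grow with $N$ at any rate.

\section{Transmission at the Band Center}

We now evaluate $P_\infty$ at $E=0$, the working point of~\cite{ric17}.
Define $c$, $s\ge0$ and $\alpha$ by
\begin{align}
c=\frac{1+\kappa^2+\mu^2}{2\kappa},\qquad
s\,\ue^{\ui\alpha}=c-\kappa+\ui\mu ,
\end{align}
so that $c^2-s^2=1$. Equation~\eqref{eq:X} gives
$\det X=k^2(m_0+\cos\varphi)/(m_0-\cos\varphi)$, and hence
\begin{align}
\det(\zeta-\ui)=2\kappa\,
\frac{c\cos\varphi-su-\ui\sin\varphi}{m_0-\cos\varphi},
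\end{align}
where $u=m_0\cos\alpha+m_2\sin\alpha$. The limiting law of $S$ is
therefore $\Omega^{-3}\ud\varphi\,\ud m/(4\pi^2)$, with
\begin{align}
\Omega^2=(c\cos\varphi-su)^2+\sin^2\varphi .
\end{align}
We need the even function
$f(u)=\int_0^{2\pi}\Omega^{-3}\ud\varphi/(2\pi)$. It is easier to find
its primitive $F(u)=\int_0^uf$.

For this we use the M\"obius map that makes the Poisson kernel
uniform~\cite{hua63}. In our variables it reads
\begin{align}
\cos\varphi'&=\frac{c\cos\varphi-su}{\Omega},&
\sin\varphi'&=\frac{\sin\varphi}{\Omega},\nonumber\\
u'&=\frac{cu-s\cos\varphi}{\Omega},&
\sqrt{1-u'^2}&=\frac{\sqrt{1-u^2}}{\Omega}.
\end{align}
With $u=\cos\beta$, this is a Lorentz boost of the null vector
$(\cos\varphi,\sin\varphi;\cos\beta,\sin\beta)$, followed by a
rescaling with $1/\Omega$. It is invertible and multiplies
$\ud\varphi^2-\ud\beta^2$ by $\Omega^{-2}$. Thus
$\ud\varphi'\ud u'=\Omega^{-3}\ud\varphi\,\ud u$.

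The inverse map gives
\begin{align}
y:=\frac{u}{\sqrt{1-u^2}}=\frac{cu'+s\cos\varphi'}{\sqrt{1-u'^2}} .
\end{align}
Since $c>s$, the right-hand side increases with $u'$ at fixed
$\varphi'$. Solving for $u'$,
\begin{align}
u'(y)=\frac{y\sqrt{c^2+y^2-s^2\cos^2\varphi'}-cs\cos\varphi'}{c^2+y^2}.
\end{align}
Now $F(u)$ is the average of $u'(y)-u'(0)$ over $\varphi'$, and the
terms odd in $\cos\varphi'$ drop out. Let $v=s^2(1-u^2)$, and let
$\mathsf E(p)=\int_0^{\pi/2}\sqrt{1-p\cos^2\phi}\,\ud\phi$ be the
complete elliptic integral. Then
\begin{align}
F(u)=\frac{2u\,\mathsf E\big(\frac{v}{1+v}\big)}{\pi\sqrt{1+v}}
=u\;\hyp\big(\tfrac12,\tfrac32;1;-v\big),
\label{eq:F}
\end{align}
where the second form is Pfaff's transformation. For all $\kappa$ and
$\lambda$ the distribution is thus a single integral,
\begin{align}
P_\infty(T)&=\frac{1}{2\pi\sqrt T}\int_0^\pi f(u)\,\ud\psi,
\label{eq:Pinf}\\
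u&=\sqrt T\sin\alpha+\sqrt{1-T}\cos\alpha\cos\psi,\nonumber\\
f(u)&=\hyp\big(\tfrac12,\tfrac32;1;-v\big)
+\tfrac32s^2u^2\,\hyp\big(\tfrac32,\tfrac52;2;-v\big).\nonumber
\end{align}

We call the link matched if $\lambda^2=N(\kappa^2-1)$, with
$\kappa\ge1$. Then $c=\kappa$ and $u=\sqrt T$, and the mean reflection
amplitudes vanish by symmetry in $\psi$. The outage probability is
$F(\sqrt t)$, that is,
\begin{align}
\Out_\infty(t)=\sqrt t\;
\hyp\big(\tfrac12,\tfrac32;1;-(\kappa^2-1)(1-t)\big).
\label{eq:outage}
\end{align}
This is the case of pure direct transmission that was integrated
numerically in~\cite{bul06}. At $\kappa=1$ it reduces to the value
$\sqrt t$ of the circular ensemble.

The mean transmission is elementary. Extended to the full sphere, the
law of $m$ is symmetric about the axis $(\cos\alpha,0,\sin\alpha)$.
Hence $\mean T=(1-\ell)\sin^2\alpha+\frac12\ell\cos^2\alpha$, with
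$\ell=\mean{1-u^2}=2\int_0^1uF\,\ud u$. Euler's integral applied to
Eq.~\eqref{eq:F} gives $\ell=\frac23\,\hyp(\frac12,\frac32;\frac52;-s^2)$.
For all couplings we get
\begin{align}
1-\mean T&=\ell+\Big(1-\frac32\ell\Big)\frac{(c-\kappa)^2}{s^2},
\label{eq:mean}\\
\ell&=\frac{sc-\operatorname{arsinh}s}{s^3}.\nonumber
\end{align}

This formula locates the best link for large $\kappa$. We always have
$c\ge\kappa/2$, and $\ell=1/c+O(c^{-3}\ln c)$. Put $c=\kappa+d$.
Comparison with $d=0$ shows that a maximum of $\mean T$ has
$d=O(\sqrt\kappa)$. In this range
\begin{align*}
1-\mean T=\frac1\kappa+\frac{d^2-d}{\kappa^2}
+O\Big(\frac{\ln\kappa+|d|^3}{\kappa^3}\Big),
\end{align*}
so the optimal $d$ tends to $1/2$. Since $\mu^2=\kappa^2+2\kappa d-1$,
the optimum of the large-$N$ theory is
\begin{align}
\frac{\lambda^*}{\sqrt N}=\kappa+\frac12+o(1),\quad
\mean T^*=1-\frac1\kappa+\frac{1+o(1)}{4\kappa^2}.
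\label{eq:opt}
\end{align}
It keeps a finite offset from the optimum $\lambda=\sqrt N\kappa$ of
the isolated link.

\section{Strong Links and Absorption}
\label{sec:abs}

We next take the limit considered in~\cite{ric17}, now allowing for
losses. Fix $N\ge3$, $E$ and $0<t<1$. Let $k\to\infty$ with
$\lambda/k\to1$ and with $g=k\eta\ge0$ fixed. Diagonalizing $H'$ in
Eq.~\eqref{eq:Z} gives
\begin{align}
\frac Xk=\sigma_x-\sum_{j=1}^n\frac{v_jv_j^T}{k(E_j-E)-\ui g}
+\frac Ak+o(1).
\label{eq:poles}
\end{align}
The $v_j$ are independent standard Gaussian vectors in $\mathbb R^2$.
They are independent of the levels $E_j$, which we label in random
order.

Suppose first that only one term of the sum is kept, with vector
$(v',v'')^T$ and $x=k(E_j-E)$. Equation~\eqref{eq:SX} then gives
\begin{align}
T=\frac{(x-v'v'')^2+g^2}{(x-v'v'')^2+(g+b)^2},
\label{eq:one}
\end{align}
where $b=(v'^2+v''^2)/2$ has the density $\ue^{-b}$. The set of $x$
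with $T\le t$ is empty if $g+b<g/\sqrt t$. Otherwise its length is
$2[t(g+b)^2-g^2]^{1/2}/\sqrt{1-t}$. Using
$\int_a^\infty\ue^{-y}\sqrt{y^2-a^2}\,\ud y=aK_1(a)$, with $K_\nu$ the
modified Bessel functions, the mean length is
$2g\ue^gK_1(g/\sqrt t)/\sqrt{1-t}$.

The other terms do not contribute at leading order. The transmission is
a continuous function of $X/k$ and equals one at $\sigma_x$. So
$T\le t$ requires $\|X/k-\sigma_x\|>2\epsilon$ for some
$\epsilon=\epsilon(t)>0$. Call a level resonant if
$|v_j|^2>k^{3/4}|E_j-E|$. Any other level contributes at most
$k^{-1/4}$ in norm to Eq.~\eqref{eq:poles}. The joint density of two
levels is bounded, so two resonant levels occur with probability
$O(k^{-3/2})$. The event $\|A\|>\sqrt k$ is exponentially rare.

Up to a probability $o(1/k)$, an outage thus has exactly one resonant
level, and this level satisfies $|x|<|v_j|^2/\epsilon$. We change
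variables from its position $E_j$ to $x$, which gives a factor $1/k$.
The range of $x$ has finite mean length. The joint level density,
maximized over $E_j$, is integrable in the other levels. Finally, $T$
tends to Eq.~\eqref{eq:one} almost everywhere. Dominated convergence
and summation over $j$ give
\begin{align}
\lim_{k\to\infty}k\,\Out(t)=2\rho_{N-2}(E)\,
\frac{g\,\ue^{g}K_1(g/\sqrt t)}{\sqrt{1-t}},
\label{eq:tail}
\end{align}
where $\rho_{n}$ is the mean level density of $H'$, normalized to $n$.
For $g=0$ the numerator is to be read as $\sqrt t$.

For $N\to\infty$ and $E=0$ we can also treat finite couplings at any
absorption $\gamma=4\eta\sqrt N>0$. Here we rely on a result
of~\cite{bro97} for the matrix $S_0=(\zeta+\ui)/(\zeta-\ui)$, which
describes ideal antennas without a link. It states that
$S_0=U\,\mathrm{diag}(\sqrt{1-\tau_1},\sqrt{1-\tau_2})\,U^T$, with $U$
Haar distributed in $\mathrm U(2)$, and that the $\tau_j\in(0,1)$ have
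the density
\begin{align}
\frac{|\tau_1-\tau_2|}{8(\tau_1\tau_2)^4}\,
\ue^{-\frac{\gamma}{2\tau_1}-\frac{\gamma}{2\tau_2}}
\left[a_0-a_1(\tau_1+\tau_2)+a_2\tau_1\tau_2\right].
\label{eq:BB}
\end{align}
The coefficients given there can be written as
$a_j=\gamma^5\int_0^1y^{j+1}(1-y)\ue^{\gamma(1-y)}\ud y$.

As in~\cite{bro97,gop08}, we pass from $S_0$ to $S$ by a M\"obius map,
here $\zeta\mapsto(\zeta+\mu\sigma_x)/\kappa$. Let
$D=\det(1-SS^\dagger)$ and $\ud S=\ud^2S_{11}\ud^2S_{22}\ud^2S_{12}$.
The measure $D^{-3}\ud S$ is invariant under such maps, and
$\ud S_0=\frac{\pi^3}{2}|\tau_1-\tau_2|\ud\tau_1\ud\tau_2\ud U$~\cite{hua63}.
Define
$L_\pm=\kappa\det(\zeta\mp\ui)/\det(\zeta+\mu\sigma_x-\ui\kappa)$.
Inserting $(\zeta+\mu\sigma_x-\ui\kappa)^{-1}=(S-1)/(2\ui\kappa)$ gives
\begin{align}
2L_\pm=c\pm1+(c\mp1)\delta-(c-\kappa)\tr S+2\ui\mu S_{12},
\end{align}
with $\delta=\det S$. We have $\det S_0=L_-/L_+$ and
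$D=16\kappa^2\det(\mathrm{Im}\,\zeta)/|\det(\zeta+\mu\sigma_x-\ui\kappa)|^2$.
It follows that
\begin{align}
\frac{1}{\tau_1\tau_2}=\frac{|L_+|^2}{D},\quad
\frac1{\tau_1}+\frac1{\tau_2}=1+\frac{|L_+|^2-|L_-|^2}{D}.
\end{align}
The density of $S$ is therefore
\begin{align}
\frac{\ue^{-\gamma/2-z/D}}{4\pi^3D^3}\left(\frac CD+a_2-a_1\right),
\label{eq:PS}
\end{align}
where $z=\frac\gamma2(|L_+|^2-|L_-|^2)$ and
$C=(a_0-a_1)|L_+|^2+a_1|L_-|^2$.

For a matched link the term $\tr S$ is absent, so $z$ and $C$ depend on
$S_{12}$ and $\delta$ only. At fixed $S_{12}$ we use the variables
$\delta=S_{11}S_{22}-S_{12}^2$ and $D=1-\tr SS^\dagger+|\delta|^2$.
Integrating over the phase of $S_{11}$ and adding the two cases
$|S_{11}|\gtrless|S_{22}|$ gives
\begin{align}
\ud^2S_{11}\ud^2S_{22}&\to
\frac{2\pi\,\ud^2\delta\,\ud D}{\sqrt{(D_+-D)(D_--D)}},\\
D_\pm&=1+|\delta|^2-2|S_{12}|^2\pm2|\delta+S_{12}^2| ,\nonumber
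\end{align}
on the domain $|\delta|<1$, $0<D<D_-$. With $1/D$ as the integration
variable one finds
\begin{align}
I(z)&=\int_0^{D_-}\frac{\ue^{-z/D}\,\ud D}{D\sqrt{(D_+-D)(D_--D)}}
\nonumber\\
&=\frac{\ue^{-\frac{z}{2D_-}-\frac{z}{2D_+}}}{\sqrt{D_+D_-}}\,
K_0\Big(\frac{z}{2D_-}-\frac{z}{2D_+}\Big).
\end{align}
Higher powers of $1/D$ are generated by derivatives in $z$. The density
of the complex transmission amplitude is thus
\begin{align}
\mathcal P(S_{12})=\frac{\ue^{-\gamma/2}}{2\pi^2}\int\!\ud^2\delta
\left[(a_2-a_1)I''(z)-CI'''(z)\right],
\label{eq:lossy}
\end{align}
where the integral runs over $|\delta|<1$, $D_->0$. This is the joint
law of envelope and phase for every $\kappa\ge1$ and $\gamma>0$. It
gives $P(T)=\frac12\int_0^{2\pi}\mathcal P(\sqrt T\ue^{\ui\chi})\ud\chi$.

\section{Comparison with Perturbation Theory}

Consider a lossless link with $\lambda=k\gg1$ at $E=0$.
In~\cite{ric17}, $T$ is approximated by a smooth function of three
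Gaussian variables with variances of order $k^{-2}$. This function
equals one at their mean values. The predicted outage probability is
therefore exponentially small in $k^2$. In contrast,
Eq.~\eqref{eq:tail} gives
\begin{align}
\Out(t)\simeq\frac{2\rho_{N-2}(0)}{\kappa\sqrt N}\sqrt{\frac{t}{1-t}}
\ \xrightarrow{N\to\infty}\ \frac{2}{\pi\kappa}\sqrt{\frac{t}{1-t}} .
\label{eq:compare}
\end{align}
The same limit follows independently from Eq.~\eqref{eq:F} with
$\mathsf E(1)=1$. The perturbative tail thus fails for every $N\ge3$.
At $\kappa=10$ and large $N$, about $6\%$ of all environments halve the
transmitted power or do worse.

Typical values differ as well. For fixed $\zeta$ and $\mu-\kappa\to0$,
Eq.~\eqref{eq:SX} gives
$\kappa^2(1-T)\to\zeta_{12}^2+(\zeta_{11}-\zeta_{22})^2/4$ as
$\kappa\to\infty$. The line $\lambda=k$ and the matched line therefore
share one limit law. By Eq.~\eqref{eq:outage}, for large $N$ and
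$\kappa$ it is
\begin{align}
\mathrm{Prob}\big(1-T\ge y/\kappa^2\big)\to
\hyp\big(\tfrac12,\tfrac32;1;-y\big).
\end{align}
The typical loss is of order $\kappa^{-2}$, larger by a factor of order
$N$ than the perturbative value.

Both differences come from the last term of Eq.~\eqref{eq:Z}, which the
perturbative calculation omits. This term is typically $\sqrt N$ times
larger than $A$, and it diverges whenever a background level crosses
the working energy. It is absent for $N=2$, the matrix size used for
the numerical test of the perturbative formula in~\cite{ric17}.

\section{Conclusions}

We have obtained the exact transmission distribution of two connected
antenna states in a lossless GOE environment of finite size. Its
large-$N$ limit holds with a uniform relative error $O(1/N)$, and at
the band center it gives the outage probability of a matched link in
closed form. Outages of a strong link are caused by single background
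resonances. Raising the coupling suppresses them only as $1/\kappa$,
while absorption suppresses them exponentially in $g=\kappa\gamma/4$
within the limit~\eqref{eq:tail}.

Our treatment of absorption covers strong links at finite $N$ and,
through Eq.~\eqref{eq:BB}, finite couplings at large $N$. The case in
which the size, the couplings and the absorption are all finite remains
open. Equations~\eqref{eq:outage} and~\eqref{eq:lossy} depend only on
$\kappa$ and $\gamma$ and could be tested in a reverberation chamber.

\end{document}
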